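\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\xs{x^\star}
\def\Ss{S^\star}
\def\hx{\hat x}
\def\hS{\hat S}
\def\hh{\hat h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Exact Best Subset Selection in Polynomial Time\\ at Every Signal-to-Noise Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Best subset selection, or least squares with at most $k$ of $n$ variables, is NP-hard. For data from the Gaussian linear model, existing polynomial-time guarantees for the exact optimum need either a specially structured design or coefficients well above the noise. We show that the exact optimum can be computed in polynomial time, with high probability, whatever the sizes of the coefficients. This holds for every design whose Gram matrix has condition number $\kappa$ with $k\kappa^2\le n^{1/15}$, when the true support is random. For Gaussian designs with covariance $\rho^{|i-j|}$, it holds up to $k=n^{1/2-\varepsilon}$ with $k^2\log^{10}n$ samples. For incoherent designs the support may be arbitrary, and an explicit test certifies optimality. Under a sparse PCA hypothesis from the literature, the exponent $2$ in the sample size is optimal for certifying algorithms. For every design and every support, we compute a certified optimum in time $(2k\kappa)^{O(k)}\poly(m,n)$ from $m$ samples, although the problem is W[1]-hard for worst-case responses. In contrast, branch-and-bound with the sparsity-cone SDP relaxation needs $2^{\Omega(k)}$ leaves on instances that our test solves without branching. The main tool is a quadratic growth bound at the global optimum, obtained by perturbing the noise.
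\end{abstract}

\noindent\textbf{Keywords.} sparse quadratic programming, best subset selection, average-case complexity, variable fixing, branch-and-bound

\section{Introduction}

\subsection{Best subset selection}

We study the sparse quadratic program
\begin{equation}\label{eq:P}
\min_x\bigl\{f(x):=x^\top Qx-2c^\top x \;\bigm|\; \|x\|_0\le k\bigr\},
\qquad Q=A^\top A,\quad c=A^\top b, \tag{P}
\end{equation}
where $A\in\R^{m\times n}$ has columns of unit length. Up to a constant, $f(x)=\|Ax-b\|^2$. The response follows the linear model
\begin{equation}\label{eq:M}
b=A\xs+\xi,\qquad \|\xs\|_0\le k,\qquad \xi\sim N(0,I_m). \tag{M}
\end{equation}
The noise variance is known and scaled to one. The nonzero entries of $\xs$ may have any sizes, so \eqref{eq:M} covers every signal-to-noise ratio (SNR), including pure noise.

Problem \eqref{eq:P} is NP-hard \cite{Nat}. Mixed-integer solvers nevertheless handle large simulated instances \cite{BKM,BVP}, though they slow down when the signal is weak \cite{HTT}. Hou, Nguyen, Toh and Wang \cite{HNTW} introduced the sparsity-cone semidefinite relaxation (SC-SDP) and derived variable-fixing rules from its dual. In their experiments, too, fewer variables are fixed as the SNR decreases. This raises a basic question. Is \eqref{eq:P} tractable under \eqref{eq:M}, or only when the signal is so strong that the optimal support is the true one?

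\begin{remark}\label{rem:hard}
Good conditioning alone does not make \eqref{eq:P} tractable. Let $B$ be the adjacency matrix of a graph, let $Q=I-\eta B$ with $\eta=n^{-4}$, and let $c$ be the all-ones vector. The minimum of $f$ on a support $S$ with $e(S)$ edges is $-|S|-2\eta\,e(S)+O(\eta/n)$. Hence \eqref{eq:P} decides the $k$-clique problem, and it is W[1]-hard even as the condition number tends to one.
\end{remark}

\subsection{Exact solution at every SNR}

Write $\ell=\log n$. For a threshold $\delta>0$, let $\G$ be the graph on $[n]$ that joins $i\ne j$ when $|Q_{ij}|>\delta$. Let $\N[i]$ consist of $i$ and its neighbors. We work under the following conditions, for a fixed $\varepsilon\in(0,1)$.

\begin{assumption}\label{ass}
There are $\alpha\in[1/n,1]$ and $\Delta\ge1$ such that:
\begin{enumerate}[label=\textup{(A\arabic*)},itemsep=0pt,topsep=2pt]
\item $\|Ad\|^2\ge\alpha\|d\|^2$ whenever $\|d\|_1^2\le4k\|d\|^2$;
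\item $\delta\le\alpha^2/(k\ell^4)$, and $|\N[i]|\le\Delta$ for all $i$;
\item $k^2\Delta^6\le n^{1-\varepsilon}$.
\end{enumerate}
\end{assumption}

Condition (A1) is a restricted eigenvalue condition \cite{BRT}. The other two allow strong correlations, provided that each column has few of them. Our main result, Theorem~\ref{thm:main}, solves \eqref{eq:P} exactly in polynomial time under Assumption~\ref{ass} when the true variables are at distance at least five in $\G$. A random support has this property. Corollary~\ref{cor} applies the theorem to all well-conditioned designs and to the correlated Gaussian designs used as benchmarks in \cite{HNTW}.

Statistical error bounds do not imply such a result. For an orthogonal design and pure noise, the optimal value has order $k\log(n/k)$, while the two best supports differ in value by about $1/k$. Weak correlations can therefore decide the winner. We show that noise keeps near-ties so rare that the objective grows like $\|x-\hx\|_1^2/k$ away from the optimum $\hx$, up to logarithmic factors, along the directions that our algorithm explores. The weak correlations contribute at most $\delta\|x-\hx\|_1^2$. When $\delta\ll1/k$, a thresholding iteration therefore contracts to the global optimum.

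\subsection{Certificates and variable fixing}

A global solver should also prove that its answer is optimal. For designs with small coherence, Theorem~\ref{thm:test} gives a test that compares the smallest fitted coefficients with the largest residual correlations. The test is valid on every input. With high probability it succeeds and fixes all $n$ variables at once. Theorem~\ref{thm:bb} shows that SC-SDP cannot do this, even with subexponentially many branching steps.

\medskip
\noindent\textbf{Related work.}
Exactness of convex relaxations was studied by Pilanci, Wainwright and El Ghaoui \cite{PWE} and, for a stronger SDP, by Cifuentes and Li \cite{CL}. Zhu et al.\ \cite{Zhu} give a polynomial-time algorithm for best subset selection under a lower bound on the nonzero coefficients. For arbitrary responses and small coherence, Das and Kempe \cite{DK} prove approximation guarantees. Chandrasekaran, Meka and Stavropoulos \cite{CMS} obtain small prediction error for random supports and arbitrary designs, without solving \eqref{eq:P}. Lin, Mirrokni and Woodruff \cite{LMW} prove worst-case lower bounds in terms of the condition number. Safe fixing rules appear in \cite{AG,HNTW}, and Dey, Dubey and Molinaro \cite{DDM} prove polynomial average-case bounds for random binary linear programs. To our knowledge, no earlier result computes the exact optimum of \eqref{eq:P} in polynomial time for such general designs without a condition on the signal strength.

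Several of our ingredients are known. Jin, Zhang and Zhang \cite{JZZ} use the graph of strong correlations, and the way it separates a random support, to study variable selection. Our iteration is a form of iterative hard thresholding \cite{BD} with the exclusion of correlated neighbors used in \cite{FL}. The idea that noise isolates the optimum goes back, in smoothed analysis, to Beier and V\"ocking \cite{BV}. Our perturbation argument is related to the search degrees of freedom of \cite{Tib} and to the study of near-maximizers of Gaussian fields in \cite{Cha}.

\subsection{Summary of our contributions}

\begin{enumerate}[leftmargin=*,itemsep=2pt,topsep=4pt]
\item We prove a quadratic growth bound at the global optimum of \eqref{eq:P}, uniformly over all signal sizes (Theorem~\ref{thm:growth}).
\item We solve \eqref{eq:P} exactly in polynomial time for correlated designs at every SNR (Theorem~\ref{thm:main} and Corollary~\ref{cor}).
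\item We certify optimality in polynomial time for incoherent designs (Theorem~\ref{thm:test}). For isotropic Gaussian designs this takes $k^2\ell^{10}$ samples, and the exponent $2$ is conditionally optimal (Proposition~\ref{prop:lower}).
\item We show that under \eqref{eq:M} the problem is fixed-parameter tractable in $k$ and the condition number, for every design and support (Theorem~\ref{thm:fpt}).
\item We prove an exponential lower bound for branch-and-bound with SC-SDP on instances covered by our polynomial-time certificate (Theorem~\ref{thm:bb}).
\end{enumerate}
Only Proposition~\ref{prop:lower} relies on an unproved hypothesis.

\subsection{Organization}

Section~\ref{sec:growth} proves the growth bound. Section~\ref{sec:alg} presents the polynomial-time algorithm. Section~\ref{sec:cert} treats certificates, and Section~\ref{sec:bb} treats branch-and-bound.

\subsection{Notations}

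We write $\|\cdot\|$ for the Euclidean norm and $P_U$ for the projection onto the span of the columns indexed by $U$. The vector $x_U$ agrees with $x$ on $U$ and is zero elsewhere. Distances and connectivity refer to $\G$, and $\N[U]=\bigcup_{i\in U}\N[i]$. A set is \emph{separated} if its elements are at pairwise distance at least three.

We put $\Ss=\supp\xs$ and $\zeta=A^\top\xi$. The symbol $\hx$ denotes any optimal solution of \eqref{eq:P}, with support $\hS$ and residual correlations $r=c-Q\hx$. Note that $r_{\hS}=0$. ``With high probability'' (w.h.p.) means with probability $1-O(1/\log n)$. Throughout, $n$ is large, and implied constants do not depend on $A$, $\xs$ or $k$. We ignore rounding errors in running times.

\section{Growth at the global optimum}\label{sec:growth}

Assumption~\ref{ass} is in force in this section and the next. Subsection~\ref{sub:basic} collects basic estimates. Subsection~\ref{sub:pert} proves a perturbation inequality, and Subsection~\ref{sub:growth} converts it into quadratic growth.

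\subsection{Basic estimates}\label{sub:basic}

Write $Q=G+E$, where $G$ keeps the diagonal and the entries on edges of $\G$. Thus $|E_{ij}|\le\delta$ and $|d^\top Ed|\le\delta\|d\|_1^2$. Define
\[
h(y)=c-Ey,\qquad \phi_h(x)=x^\top Gx-2h^\top x,\qquad \hh=h(\hx).
\]
Direct expansion gives, for all $y$ and $d$,
\begin{equation}\label{eq:id}
f(y+d)-f(y)-d^\top Ed=\phi_{h(y)}(y+d)-\phi_{h(y)}(y)=d^\top Gd-2(c-Qy)^\top d .
\end{equation}
Let $\B=\{y:\|y-\xs\|_1\le k\ell/\alpha\}$. Since $h(y)=G\xs+\zeta+E(\xs-y)$, we have
\begin{equation}\label{eq:cross}
\|h(y)-G\xs-\zeta\|_\infty\le\alpha/\ell^3\qquad(y\in\B).
\end{equation}
Finally, set $\tau^2=2\log\bigl(n/(k\Delta^2)\bigr)-\varepsilon\ell/10\le2\ell$. By (A3),
\begin{equation}\label{eq:tau}
\tau^2\ge\ell+2\log\Delta+0.9\,\varepsilon\ell\ge2\log k+8\log\Delta+1.9\,\varepsilon\ell .
\end{equation}

\begin{lemma}\label{lem:noise}
The following hold w.h.p.
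\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt,topsep=2pt]
\item $\|\zeta\|_\infty\le2\sqrt\ell$.
\item There is a separated set $H$ of $6k$ variables outside $\N[\Ss]$ with $\zeta_i\ge\tau+1$ for $i\in H$.
\item Every connected set $U$ of size $q\le4k$ satisfies
\[
\|P_U\xi\|^2\le2\log n_U+2(q-1)\log\Delta+O(q\sqrt\ell),
\]
where $n_U=k$ if $U$ meets $\Ss$, and $n_U=n$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\zeta_i$ is standard normal, so (i) is a union bound.

For (ii), balls of radius two have at most $\Delta^2$ elements. We can therefore fix a separated set $I$ outside $\N[\Ss]$ with $|I|\ge n/(2\Delta^2)$. Let $t=\tau+1$ and $p=\Pr[\zeta_i\ge t]$. Then $p=\Omega(e^{-t^2/2}/t)$, so $|I|p\ge kn^{\varepsilon/30}$. For distinct $i,j\in I$, Plackett's identity \cite{Pla} expresses the covariance of the events $\zeta_i\ge t$ and $\zeta_j\ge t$ as
\[
\int_0^{Q_{ij}}\frac{e^{-t^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}}\,d\rho\le\delta e^{-t^2/(1+\delta)}=O(\delta\ell p^2).
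\]
By Chebyshev's inequality, w.h.p.\ at least $|I|p/2\ge6k$ of these events occur.

For (iii), counting spanning trees shows that a vertex lies in at most $(4\Delta)^{q-1}$ connected sets of size $q$. Gaussian concentration gives $\Pr[\|P_U\xi\|>\sqrt q+\sqrt{2t}]\le e^{-t}$. Take $t=\log n_U+(q-1)\log\Delta+q\log(4\ell)$, which is $O(q\ell)$. The total failure probability is at most $2\sum_{q\ge1}\ell^{-q}$.
\end{proof}

From now on we assume these events. Our starting point is the Dantzig selector \cite{CT},
\begin{equation}\label{eq:dantzig}
x^0\in\argmin\bigl\{\|x\|_1 \;\bigm|\; \|c-Qx\|_\infty\le2\sqrt\ell\bigr\}.
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $\|\hx-\xs\|_1\le8k\sqrt\ell/\alpha$ and $\|x^0-\xs\|_1\le16k\sqrt\ell/\alpha$. Moreover, $|\hS|=k$ and $|\hx_i|\ge\tau$ for all $i\in\hS$.
\end{lemma}

\begin{proof}
For $d=\hx-\xs$, the inequality $f(\hx)\le f(\xs)$ gives
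\[
\frac{\alpha}{2k}\|d\|_1^2\le\|Ad\|^2\le2\zeta^\top d\le4\sqrt\ell\,\|d\|_1 .
\]
Now let $d=x^0-\xs$. Since $\xs$ is feasible in \eqref{eq:dantzig}, we have $\|Qd\|_\infty\le4\sqrt\ell$ and $\|d\|_1\le2\|d_{\Ss}\|_1\le2\sqrt k\|d\|$. Hence $\alpha\|d\|_1^2/(4k)\le d^\top Qd\le4\sqrt\ell\|d\|_1$. This proves both bounds, and in particular $\hx\in\B$.

Each $\N[i]$ contains at most one element of $H$, so there is $j\in H\setminus\N[\hS]$. By \eqref{eq:cross}, $r_j=\hh_j\ge\tau+\frac12$. If $|\hS|<k$, adding $j$ would decrease $f$. For $i\in\hS$, setting coordinate $i$ to zero and coordinate $j$ to $r_j$ changes $f$ by at most $\hx_i^2-r_j^2+2\delta|\hx_i|r_j$. This is negative if $|\hx_i|<\tau$.
\end{proof}

\subsection{A perturbation inequality}\label{sub:pert}

Put $K=k\ell^3$. The next result says that a small amount of fresh noise cannot be exploited much by moving away from the optimum. It holds for every design.

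\begin{proposition}\label{prop:pert}
Let $\xi'\sim N(0,I_m)$ be independent of $\xi$. W.h.p.\ over $\xi$,
\begin{equation}\label{eq:pert}
\E_{\xi'}\Bigl[2\eta\,\langle\xi',A(X-\hx)\rangle-\bigl(f(X)-f(\hx)\bigr)\Bigr]\le\eta^2K
\end{equation}
for every power of two $\eta\in[n^{-3},n^4]$ and every feasible point $X$ that is a measurable function of $\xi'$ with finitely many values.
\end{proposition}

\begin{proof}
Define
\[
\Psi(w)=\max_{\|x\|_0\le k}\bigl\{2\langle w,A(x-\xs)\rangle-\|A(x-\xs)\|^2\bigr\}.
\]
This function is convex, $\Psi(\xi)=f(\xs)-f(\hx)$, and $0\le\Psi(w)\le\max_{|S|=k}\|P_{S\cup\Ss}w\|^2$. The last maximum is over at most $n^k$ subspaces of dimension at most $2k$. So $F(t)=\E\Psi(t\xi)$ is convex, and $0\le F(t)\le Mt^2$ with $M=O(k\ell)$.

Let $D_\eta=\E_{\xi'}\Psi(\xi+\eta\xi')-\Psi(\xi)$. By Jensen's inequality, $D_\eta\ge0$. With $t=\sqrt{1+\eta^2}$ we have $\E D_\eta=F(t)-F(1)$. If $t\le2$, convexity bounds this by $(t-1)F(2)\le2M\eta^2$. If $t>2$, it is at most $Mt^2\le2M\eta^2$. Markov's inequality gives $\Pr[D_\eta>\eta^2K]=O(\ell^{-2})$, and there are $O(\ell)$ values of $\eta$.

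Finally, substituting $X$ in the maximum gives
\[
\Psi(\xi+\eta\xi')\ge f(\xs)-f(X)+2\eta\langle\xi',A(X-\xs)\rangle .
\]
Since $\E_{\xi'}\langle\xi',A(\hx-\xs)\rangle=0$, the left side of \eqref{eq:pert} is at most $D_\eta$.
\end{proof}

\subsection{Quadratic growth}\label{sub:growth}

We apply \eqref{eq:pert} by letting the fresh noise choose among changes that can be made independently.

\begin{definition}
An \emph{$s$-splitting} of $d=x-\hx$ is a decomposition $d=d_1+\dots+d_p$ into nonzero vectors with at most $s$ nonzero entries each, such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt,topsep=2pt]
\item their supports are disjoint, and no edge of $\G$ joins two different supports;
\item $\hx+\sum_{j\in J}d_j$ is feasible for every $J\subseteq[p]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:split}
For every feasible $x$, the vector $x-\hx$ has a $2k$-splitting. If $\supp x$ and $\hS$ are both separated, it has a $2$-splitting.
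\end{lemma}

\begin{proof}
For the first claim, use at most one term. For the second, let $S=\supp x$. A path on three vertices of $S\cup\hS$ would contain two elements of the same set. So each component of $S\cup\hS$ is a single vertex, or an edge between $S\setminus\hS$ and $\hS\setminus S$. Since $|S|\le k=|\hS|$, each isolated vertex of $S\setminus\hS$ can be paired with its own isolated vertex of $\hS\setminus S$. Restrict $x-\hx$ to these pairs and to the remaining components, and discard zero terms. No term increases the number of nonzero entries.
\end{proof}

\begin{theorem}[Quadratic growth]\label{thm:growth}
W.h.p.\ the following holds. If $s\le2k$, $32sK\delta\le\alpha$, and $x-\hx$ has an $s$-splitting, then
\begin{equation}\label{eq:growth}
\phi_{\hh}(x)-\phi_{\hh}(\hx)\ge\frac{\alpha}{8sK}\,\|x-\hx\|_1^2 .
\end{equation}
If in addition $\phi_{h(y)}(x)\le\phi_{h(y)}(\hx)$ for some $y$, then
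\begin{equation}\label{eq:contract}
\|x-\hx\|_1\le\tfrac12\|y-\hx\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $d=x-\hx$, and let $\Theta$ be the left side of \eqref{eq:growth}. By \eqref{eq:id} and (A1),
\[
\Theta=d^\top Gd-2r^\top d\ge\frac{\alpha}{4k}\|d\|_1^2-2r^\top d .
\]
If $\supp x=\hS$, then $r^\top d=0$ and \eqref{eq:growth} follows. It also follows if $\|d\|_1\ge n^4$, because $\|r\|_\infty\le\|\zeta\|_\infty+\|\hx-\xs\|_1\le k\ell/\alpha$. In the remaining case $x$ vanishes somewhere on $\hS$, so $1\le\|d\|_1\le n^4$ by Lemma~\ref{lem:apriori}.

Put $\theta_j=d_j^\top Gd_j-2r^\top d_j$. By the definition of a splitting, $\Theta=\sum_j\theta_j$. Let
\[
J=\{j:\langle\xi',Ad_j\rangle>0\},\qquad X=\hx+\sum_{j\in J}d_j .
\]
Then $X$ is feasible, and $f(X)-f(\hx)\le\sum_{j\in J}\theta_j+\delta\|d\|_1^2$ by \eqref{eq:id}. Each $j$ belongs to $J$ with probability $1/2$. Moreover,
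\[
\E_{\xi'}\langle\xi',A(X-\hx)\rangle=\frac1{\sqrt{2\pi}}\sum_j\|Ad_j\|\ge\frac38W,
\qquad W:=\sqrt{\alpha/s}\,\|d\|_1 ,
\]
by (A1). Proposition~\ref{prop:pert} now yields
\[
\tfrac12\Theta+\delta\|d\|_1^2\ge\tfrac34\eta W-\eta^2K .
\]
Choose a power of two $\eta\in[W/(4K),W/(2K)]$; this interval lies in $[n^{-3},n^4]$. The right side is then at least $W^2/(8K)$. Hence $\Theta\ge\bigl(\alpha/(4sK)-2\delta\bigr)\|d\|_1^2$, which implies \eqref{eq:growth}.

Under the additional hypothesis, $\Theta\le2(h(y)-\hh)^\top d\le2\delta\|y-\hx\|_1\|d\|_1$. Together with \eqref{eq:growth} and $32sK\delta\le\alpha$, this gives \eqref{eq:contract}.
\end{proof}

By (A2), the condition $32sK\delta\le\alpha$ holds for $s=2$ once $n$ is large.

\section{A polynomial-time algorithm}\label{sec:alg}

By \eqref{eq:contract}, it suffices to find, for a given $h$, a separated point at which $\phi_h$ is no larger than at $\hx$. Subsection~\ref{sub:struct} shows that a greedy rule does this. Subsection~\ref{sub:alg} gives the algorithm, and Subsection~\ref{sub:ex} gives examples.

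\subsection{Structure of the optimal support}\label{sub:struct}

In this subsection the elements of $\Ss$ are at pairwise distance at least five.

\begin{lemma}\label{lem:comp}
Each component of the graph induced on $\hS\cup\Ss$ contains at most one element of $\hS$.
\end{lemma}

\begin{proof}
Suppose that a component $U$ of size $q$ has $|U\cap\hS|\ge2$. Let $a=|U\cap\Ss|$ and $u=|U\cap\hS|-a$. We first check that $u\ge q/3$. If $a=0$, then $u=q$. If $a=1$, then $u\ge1$ and $q\le u+2$. If $a\ge2$, the balls of radius two around the true variables in $U$ are disjoint, and each contains at least three vertices of $U$. Thus $q\ge3a$ and $u\ge q-2a\ge q/3$.

We replace $\hx$ by $\xs$ on $U$ and spend the $u$ free positions on $H$. Choose $V\subseteq H\setminus\N[\hS]$ with $|V|=u$. Put $w=(\hx-\xs)_U$ and $d=-w+\tau\mathbf 1_V$. Then $\hx+d$ is feasible. Let $g=\hh-G\xs$. On $U$ we have $r=g-Gw$, and on $V$ we have $r_j\ge\tau$. No edge joins $V$ to $U\cup V$. So \eqref{eq:id} and optimality give
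\[
0\le f(\hx+d)-f(\hx)\le2g^\top w-w^\top Gw-u\tau^2+2\delta\|w\|_1^2+2\delta u^2\tau^2 .
\]
By \eqref{eq:cross} and (A1), $g^\top w\le(\|P_U\xi\|+\sqrt q)\|Aw\|$. By (A1) and (A2), $w^\top Gw-2\delta\|w\|_1^2\ge(1-\ell^{-3})\|Aw\|^2$ and $2\delta u\tau^2\le1$. Maximizing over $\|Aw\|$ and applying Lemma~\ref{lem:noise}(iii), we obtain
\[
u\tau^2\le\frac{(\|P_U\xi\|+\sqrt q)^2}{1-\ell^{-3}}+u\le2\log n_U+2(q-1)\log\Delta+O(q\sqrt\ell).
\]
If $a=0$, then $u=q\ge2$, and so $\tau^2\le\ell+2\log\Delta+O(\sqrt\ell)$. If $a\ge1$, then $n_U=k$ and $q\le3u$, and so $\tau^2\le2\log k+6\log\Delta+O(\sqrt\ell)$. Both contradict \eqref{eq:tau}.
\end{proof}

For $h\in\R^n$, define $\Gamma(h)$ as follows. Start with all variables available. Select an available $i$ with the largest $|h_i|$, and make all variables within distance two of $i$ unavailable. Stop after $k$ selections, or when nothing is available. Let $\Gamma(h)$ agree with $h$ on the selected set and vanish elsewhere. Its support is separated.

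\begin{lemma}\label{lem:greedy}
The set $\hS$ is separated. For every $y\in\B$, the vector $h=h(y)$ satisfies $\phi_h(\Gamma(h))\le\phi_h(\hx)$.
\end{lemma}

\begin{proof}
Let $L=\{i\notin\N[\Ss]:|\zeta_i|\ge\tau-1\}$. We make two observations.

First, no $i\in L$ is within distance three of $\Ss$. Otherwise a shortest path $U$ from $i$ to $\Ss$ would give
\[
(\tau-1)^2\le\|P_U\xi\|^2\le2\log k+6\log\Delta+O(\sqrt\ell),
\]
contrary to \eqref{eq:tau}. Second, no two elements of $L$ are at distance exactly two. Otherwise a shortest path $U$ between them would give
\[
2(\tau-1)^2/(1+\delta)\le\|P_U\xi\|^2\le2\ell+4\log\Delta+O(\sqrt\ell),
\]
again contrary to \eqref{eq:tau}. Thus $L$ is a union of cliques at pairwise distance at least three.

Call these cliques and the sets $\N[j]$, $j\in\Ss$, the \emph{groups}. Each group has diameter at most two, and distinct groups are at distance at least three. By \eqref{eq:cross}, for any $y\in\B$, every $i$ with $|h_i(y)|\ge\tau$ lies in a group.

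By Lemma~\ref{lem:comp}, $\hS$ contains no edge. So for $i\in\hS$ we have $\hh_i=\hx_i+r_i=\hx_i$, and $i$ lies in a group by Lemma~\ref{lem:apriori}. Lemma~\ref{lem:comp} also shows that a group contains at most one element of $\hS$. Hence $\hS$ is separated.

Now run the greedy rule on $h=h(y)$. The $6k$ elements of $H$ have $h_i\ge\tau$ and lie in distinct groups. Selecting a variable from a group removes that group and no part of another. By induction, each of the $k$ selections has $|h_i|\ge\tau$ and is a largest entry among the unused groups. The selected set $S$ therefore maximizes $\sum_{i\in S}h_i^2$ among all choices of one element from each of $k$ groups. Consequently,
\[
\phi_h(\Gamma(h))=-\sum_{i\in S}h_i^2\le-\sum_{i\in\hS}h_i^2\le\phi_h(\hx).\qedhere
\]
\end{proof}

\subsection{Algorithm and convergence}\label{sub:alg}

\begin{description}[itemsep=0pt]
\item[Algorithm 1:] Given $A$, $b$, $k$ and $\delta$, form $\G$ and $E$. Set $T=\lceil3\log_2n\rceil$.
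\item[Step 1:] Compute $x^0$ from the linear program \eqref{eq:dantzig}.
\item[Step 2:] For $t=0,\dots,T-1$, set $x^{t+1}=\Gamma(c-Ex^t)$.
\item[Step 3:] Return the least-squares fit on $\supp x^T$.
\end{description}

\begin{theorem}[Exact solution]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that the elements of $\Ss$ are at pairwise distance at least five in $\G$. Then, whatever the values of the nonzero entries of $\xs$, w.h.p.\ problem \eqref{eq:P} has a unique optimal solution and Algorithm~1 returns it. The algorithm runs in polynomial time.
\end{theorem}

\begin{proof}
Fix any optimal $\hx$. Lemma~\ref{lem:apriori} gives $\|x^0-\hx\|_1\le24k\sqrt\ell/\alpha$, and every point this close to $\hx$ lies in $\B$. If $x^t\in\B$, then Lemmas~\ref{lem:split} and~\ref{lem:greedy} allow us to apply \eqref{eq:contract} with $s=2$, $y=x^t$ and $x=x^{t+1}$. By induction,
\[
\|x^T-\hx\|_1\le2^{-T}\cdot24k\sqrt\ell/\alpha<\tau .
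\]
Since $\hx$ has $k$ entries of magnitude at least $\tau$, it follows that $\supp x^T=\hS$. Step~3 returns $\hx$, because the columns in $\hS$ are independent by (A1). As $\hx$ was an arbitrary optimal solution, it is unique.
\end{proof}

\subsection{Well-conditioned and Gaussian designs}\label{sub:ex}

A \emph{Gaussian design} with covariance $\Sigma$, where $\Sigma$ has unit diagonal, is obtained by drawing $m$ independent rows from $N(0,\Sigma)$ and rescaling the columns to unit length.

\begin{corollary}\label{cor}
Let $\Ss$ be a uniformly random set of a given size at most $k$, independent of $A$. Let the coefficients on $\Ss$ be arbitrary. With a suitable $\delta$, Algorithm~1 solves \eqref{eq:P} w.h.p.\ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt,topsep=2pt]
\item $A$ is any design for which $Q$ has condition number $\kappa$, and $k\kappa^2\le n^{1/15}$.
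\item $A$ is Gaussian, $\Sigma$ has condition number $\kappa$, $k\kappa^2\le n^{1/15}$ and $m\ge\kappa^4k^2\ell^{10}$.
\item $A$ is Gaussian, $\Sigma_{ij}=\rho^{|i-j|}$ for a fixed $\rho\in[0,1)$, $k\le n^{1/2-\varepsilon}$ and $m\ge k^2\ell^{10}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), put $\Sigma=Q$. In all cases take $\alpha=\lambda_{\min}(\Sigma)/2$ and $\delta=\alpha^2/(k\ell^4)$. For Gaussian designs, Bernstein's inequality gives $\max_{ij}|Q_{ij}-\Sigma_{ij}|=O(\sqrt{\ell/m})\le\delta/2$ with probability $1-O(1/n)$. This implies (A1), and $j\in\N[i]$ only if $|\Sigma_{ij}|>\delta/2$.

Since $\sum_j\Sigma_{ij}^2\le\lambda_{\max}(\Sigma)$, we may take $\Delta=64\kappa^4k^2\ell^8$ in (a) and (b). Then $k^2\Delta^6=O(n^{14/15}\ell^{48})$. In (c), $\kappa=O(1)$ and $\Delta=O(\ell)$. So (A3) holds in each case. Finally, two true variables are within distance four with probability $O(k^2\Delta^4/n)$, and Theorem~\ref{thm:main} applies.
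\end{proof}

\section{Certificates and variable fixing}\label{sec:cert}

Algorithm~1 is correct with high probability, but it does not check its answer. Subsections~\ref{sub:test} and~\ref{sub:fpt} give algorithms that are correct on every input and fast w.h.p. Subsection~\ref{sub:lower} shows that the first of them uses nearly the fewest samples possible.

\subsection{An exchange test}\label{sub:test}

Let $\mu=\max_{i\ne j}|Q_{ij}|$ be the coherence, and suppose that $n\ge2k$. Let $\bar x$ be a least-squares fit on a set $\bar S$ of size $k$, and put $\bar r=c-Q\bar x$. Let $Y_u$ be the sum of the $u$ smallest values $\bar x_i^2$ with $i\in\bar S$. Let $Z_u$ be the sum of the $u$ largest values $\bar r_j^2$ with $j\notin\bar S$.

\begin{theorem}[Exchange test]\label{thm:test}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt,topsep=2pt]
\item For any input, $\bar x$ is the unique optimal solution of \eqref{eq:P} if
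\begin{equation}\label{eq:test}
(1-4\mu u)\,Y_u>(1+4\mu u)\,Z_u\qquad\text{for }u=1,\dots,k .
\end{equation}
\item Suppose that $\mu\le1/(4k\ell^4)$ and $k\le n^{1/2-\varepsilon}$. For every $\xs$ in \eqref{eq:M}, the output of Algorithm~1 with $\delta=1/(4k\ell^4)$ satisfies \eqref{eq:test} w.h.p.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The case $u=k$ of \eqref{eq:test} forces $4\mu k<1$. Let $x$ be feasible, and choose $S\supseteq\supp x$ with $|S|=k$. Put $U=\bar S\setminus S$, $V=S\setminus\bar S$ and $u=|U|=|V|$. Then $d=x-\bar x$ equals $-\bar x_U+\bar r_V+w$, where $w=(x-\bar x-\bar r)_S$. We have
\[
\|d\|^2-2\bar r^\top d=\|\bar x_U\|^2-\|\bar r_V\|^2+\|w\|^2,\qquad
\|d\|_1^2\le4u\bigl(\|\bar x_U\|^2+\|\bar r_V\|^2\bigr)+2k\|w\|^2 .
\]
Since $d^\top Qd\ge\|d\|^2-\mu\|d\|_1^2$, it follows that
\[
f(x)-f(\bar x)\ge(1-4\mu u)\|\bar x_U\|^2-(1+4\mu u)\|\bar r_V\|^2+(1-2\mu k)\|w\|^2 .
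\]
By \eqref{eq:test}, this is positive unless $x=\bar x$.

(b) The graph $\G$ has no edges, so Assumption~\ref{ass} holds with $\alpha=1/2$ and $\Delta=1$. By Theorem~\ref{thm:main}, $\bar x=\hx$. Obtain $x$ from $\hx$ by deleting its $u$ smallest entries and inserting the $u$ largest entries of $r$, both measured in absolute value. Then \eqref{eq:growth} with $s=2$ gives $Y_u-Z_u\ge u^2Y_1/(32K)>0$. In particular $Y_1>Z_1$, so $uY_1\ge Z_u$ and $Y_u-Z_u\ge uZ_u/(32K)$. Inequality \eqref{eq:test} is equivalent to $(1-4\mu u)(Y_u-Z_u)>8\mu uZ_u$. It holds because $4\mu k\le1/2$ and $\mu\le1/(4K\ell)$.
\end{proof}

When the test succeeds, every variable in $\bar S$ is fixed into the support and every other variable is fixed to zero. When it fails, we fall back on exhaustive search. For Gaussian designs with $\Sigma=I$, the coherence condition holds w.h.p.\ once $m\ge k^2\ell^{10}$.

\subsection{Arbitrary designs and supports}\label{sub:fpt}

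Without a condition on $\Ss$, we minimize $\phi_h$ exactly instead of greedily. The result should be compared with Remark~\ref{rem:hard}.

\begin{theorem}[Fixed-parameter tractability]\label{thm:fpt}
There is a deterministic algorithm that solves \eqref{eq:P} on every input with $Q\succ0$. If $Q$ has condition number $\kappa$, then for every $\xs$ in \eqref{eq:M} it runs w.h.p.\ in time $(2k\kappa)^{O(k)}\poly(m,n)$.
\end{theorem}

\begin{proof}
Since $\ell^j\le j!\,n$, it suffices to achieve time $(2k\kappa\ell)^{O(k)}\poly(m,n)$. If $n\le(2k\kappa\ell)^{100}$, exhaustive search does so. Otherwise take $\alpha=\lambda_{\min}(Q)$ and $\delta=\alpha^2/(k^3\ell^4)$. Assumption~\ref{ass} then holds with $\Delta=\kappa^4k^6\ell^8$ and $\varepsilon=1/2$. Theorem~\ref{thm:growth} applies with $s=2k$, and hence to every feasible $x$.

We first show how to minimize $x^\top G'x-2h^\top x$ over $\|x\|_0\le k$, where $G'$ is $G$ or $G-2k\delta I$. The principal submatrices of $G'$ of order at most $k$ are positive definite. We use the separation method of \cite{CCC}. For each prime $p\le(2k\Delta\ell)^3$ and each set of at most $k$ residues modulo $p$, keep the variables whose indices have those residues. The objective is additive over the components of the kept set. A knapsack dynamic program therefore finds the best union of components of total size at most $k$.

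Let $S$ be an optimal support. The differences of distinct elements of $\N[S]$ have at most $(k\Delta)^2\log_2n$ prime factors in total. So one of our primes gives distinct residues to all elements of $\N[S]$. For that prime and the residues of $S$, the set $S$ is a union of kept components. The procedure is thus exact, and it takes time $(2k\Delta\ell)^{O(k)}\poly(n)$.

Run Algorithm~1 with $\Gamma(h)$ replaced by an exact minimizer of $\phi_h$, and call the output $\bar x$. By \eqref{eq:contract}, w.h.p.\ $\bar x=\hx$, as in the proof of Theorem~\ref{thm:main}. On any input, \eqref{eq:id} shows that every feasible $x$ satisfies
\[
f(x)-f(\bar x)\ge\phi_{h(\bar x)}(x)-\phi_{h(\bar x)}(\bar x)-2k\delta\|x-\bar x\|^2 .
\]
Minimize the right side by the procedure above. If the minimum is zero, return $\bar x$, which is then optimal. Otherwise use exhaustive search. Since $2k\delta\le\alpha/(16kK)$, inequality \eqref{eq:growth} shows that w.h.p.\ the minimum is zero.
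\end{proof}

\subsection{The number of samples}\label{sub:lower}

Let $v=(v_0,v')\in\R^{1+n}$, where $v_0=-(k+1)^{-1/2}$ and $v'$ has $k$ entries $\pm(k+1)^{-1/2}$ with random positions and signs. The negative-spike sparse PCA hypothesis of Buhai, Ding and Tiegel \cite{BDT} implies the following. For $m=o(\min\{n,k^{2-\varepsilon}\})$ and any $\theta\in(0,1)$, no polynomial-time algorithm distinguishes $m$ samples of $N(0,I)$ from $m$ samples of $N(0,I-\theta vv^\top)$ with probability $1-o(1)$. The next reduction is theirs, adapted to certification; see also \cite{KKMR}.

\begin{proposition}\label{prop:lower}
Assume this hypothesis, and let $k\ell=o(m)$ and $m=o(\min\{n,k^{2-\varepsilon}\})$. Consider the Gaussian design with $\Sigma=I$ and $\xs=0$. No algorithm that is correct on every input of \eqref{eq:P} halts on this model in polynomial time with probability $1-o(1)$.
\end{proposition}

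\begin{proof}
Take $\theta=1-1/(2k+2)$. Use coordinate $0$ of the samples as $b$ and the others as the design. Rescaling columns does not change the least residual. Under $N(0,I)$ we obtain the stated model, and the least squared residual is $(1-o(1))m$ with probability $1-o(1)$. Under the alternative, the coefficients $\sqrt{k+1}\,v'$ leave independent residuals of variance $(k+1)(1-\theta)=1/2$. Run the algorithm for its polynomial time bound, and answer ``$N(0,I)$'' exactly when it halts with squared residual at least $3m/4$. This distinguishes the two cases.
\end{proof}

\section{Branch-and-bound with SC-SDP}\label{sec:bb}

We finally compare the exchange test with the relaxation of \cite{HNTW}. At a node where the variables in $S_1$ are fixed into the support and those in $S_0$ are fixed to zero, SC-SDP reads
\begin{equation}\label{eq:node}
\min_{x,X}\Bigl\{\langle Q,X\rangle-2c^\top x \;\Bigm|\; X\succeq xx^\top,\ \ X_{ii}=0\ (i\in S_0),\ \sum_{i\notin S_0\cup S_1}\frac{x_i^2}{X_{ii}}\le k-|S_1|\Bigr\},
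\end{equation}
with $0/0=0$; see \cite[Appendix~A]{HNTW}. A \emph{certifying tree} branches on single variables, and each of its leaves either has $|S_1|>k$ or has value \eqref{eq:node} at least $f(\hx)$. Fixing a variable because one child would be pruned counts as a branching step with one extra leaf. This covers strong branching. It also covers the dual-fixing rule of \cite{HNTW}, whose estimate remains valid at the fractional points $z_i=x_i^2/X_{ii}$.

\begin{theorem}\label{thm:bb}
Let $A$ be Gaussian with $\Sigma=I$, let $\xs=0$, and suppose that $k\le n^{1/2-\varepsilon}$ and $k^2\ell^{10}\le m\le2n$. Then w.h.p.\ every certifying tree has at least $2^{\gamma_0k-1}$ leaves, where $\gamma_0>0$ is an absolute constant.
\end{theorem}

\begin{proof}
We use three standard properties of the design, which hold w.h.p. The coherence is at most $1/(4k\ell^4)$. The largest eigenvalue $\beta$ of $Q$ is $O(n/m)$. For each $i$, at least $3n/4$ indices $j\neq i$ have $Q_{ij}^2\ge1/(100m)$; this follows from Hoeffding's inequality after conditioning on column $i$.

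Suppose that $|S_0|\le n/2$ and $i\notin S_0$. Let $y$ be column $i$ of $Q$ with the entries in $S_0\cup\{i\}$ set to zero, and put $w^i=\mathbf 1_{\{i\}}-y/\beta$. Since $\|y\|^2\ge n/(400m)$,
\[
(w^i)^\top Qw^i\le1-\|y\|^2/\beta\le1-\gamma
\]
for an absolute constant $\gamma\in(0,1)$. The vector $w^i$ vanishes on $S_0$, and $w^i_i=1$.

Apply Lemma~\ref{lem:noise}(ii) with $\Delta=1$ and with $\min\{\varepsilon,\gamma\}$ in place of $\varepsilon$. It gives a set $H$ of $6k$ variables with $c_i\ge\tau$, where $\tau^2\ge(1-\gamma/10)\cdot2\log(n/k)$. Gaussian concentration and a union bound over supports give, w.h.p.,
\[
f(\hx)=-\max_{|S|=k}\|P_S\xi\|^2\ge-(2+o(1))\,k\log(n/k).
\]

We claim that no leaf satisfies all three of
\begin{equation}\label{eq:open}
|S_1|\le\gamma k/10,\qquad |S_0|\le n/2,\qquad |S_0\cap H|\le3k .
\end{equation}
At such a node, put $k'=k-|S_1|$ and choose $V\subseteq H\setminus(S_0\cup S_1)$ with $|V|=2k'$. Let
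\[
t=\frac{\tau}{2-\gamma},\qquad x=t\mathbf 1_V,\qquad X=xx^\top+t^2\sum_{i\in V}w^i(w^i)^\top .
\]
Then $X_{ii}\ge2x_i^2$ on $V$, so $(x,X)$ is feasible in \eqref{eq:node}. The coherence bound gives $x^\top Qx\le(1+o(1))\|x\|^2$. The objective value is therefore at most
\[
2k'\bigl((2-\gamma+o(1))t^2-2t\tau\bigr)\le-(1+\gamma/6)\cdot2k\log(n/k)<f(\hx).
\]
This proves the claim.

Now draw $\lfloor k/2\rfloor$ variables from $H$ and $\lfloor k/2\rfloor$ from $[n]$, all uniformly and independently. The resulting support reaches exactly one leaf. A leaf that violates the second or third condition in \eqref{eq:open} is reached with probability at most $2^{-\lfloor k/2\rfloor}$. Each element of $S_1$ must come from a different draw, so a leaf that violates the first condition is reached with probability at most
\[
\Bigl(\frac k2\Bigl(\frac1{6k}+\frac1n\Bigr)\Bigr)^{|S_1|}\le2^{-\gamma k/10}.
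\]
The probabilities sum to one, and the theorem follows with $\gamma_0=\gamma/10$.
\end{proof}

For example, let $m=2n$ and $k=n^{0.4}$. Then SC-SDP needs $2^{\Omega(n^{0.4})}$ leaves, while Theorem~\ref{thm:test} certifies the optimum in polynomial time. The gap comes from the vectors $w^i$. The relaxation can lower its cost along these dense directions, whereas the exchange test only has to consider sparse ones.

\section{Conclusions}

Under the linear model, exact best subset selection does not require a strong signal. The noise makes near-ties rare, and the resulting growth bound lets a simple iteration find the global optimum in polynomial time for a broad class of correlated designs. For isotropic Gaussian designs, about $k^2$ samples suffice to certify the optimum, and under a sparse PCA hypothesis no smaller exponent does. Branch-and-bound with SC-SDP takes exponential time in a regime where this certificate succeeds.

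The results are asymptotic, and we have not optimized the logarithmic factors or the exponent $1/15$. They do not cover ridge terms, side constraints, or signals with more than $k$ nonzero entries. For strongly correlated designs, our polynomial-time algorithm is correct with high probability but gives no certificate. Finding a polynomial-time certificate there, and deciding whether the optimum can be found without one from far fewer than $k^2$ samples, remain open.

\end{document}
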